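\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The critical density for sampling of operators]{The critical density for irregular and multi--channel sampling of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Beurling and Landau, a single density decides, except at its critical value, whether a uniformly discrete set is a set of sampling for the functions bandlimited to an interval. We prove the corresponding theorem for operators with bandlimited Kohn--Nirenberg symbols. The deciding quantity is not the Beurling density but an expansion ratio of the kind found in Hall's marriage theorem. The sampling set need not be periodic, the responses to different impulses may overlap, and any number of input signals is allowed. The result covers rectangular and, more generally, all bounded convex spreading supports.
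\end{abstract}

\maketitle

\section{Introduction}

A uniformly discrete set $\Lambda\subseteq\R$ permits the stable recovery of functions bandlimited to an interval of length $\Omega$ if its lower Beurling density $D^-(\Lambda)$ exceeds $\Omega$, and it does not if $D^-(\Lambda)<\Omega$ \cite{Beu,Lan}. In operator sampling, the unknown is a time--varying channel whose spreading function is supported on a known set $S$. One asks whether some weighted train of impulses placed on $\Lambda$ produces a response that determines the channel stably.

If $\Lambda$ may be chosen freely, the answer depends on the area of $S$. Identification is possible for compact sets of area less than one and impossible for open sets of area greater than one \cite{KoPf,PfWa06}. Multiple--input versions are given in \cite{Pf08,LPP}. These constructions use periodic weights on a lattice adapted to $S$; see \cite{WPK} for a survey.

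Prescribed irregular sets were considered by Hong and Pfander \cite{HoPf}. For $S=[0,T]{\times}[-\frac\Omega2,\frac\Omega2]$ they showed that $D^-(\Lambda)\geq\Omega$ is necessary, and that $D^-(\Lambda)>\Omega$ is sufficient if all gaps of $\Lambda$ are at least $T$. The last hypothesis keeps the responses to different impulses apart, and their examples show that some further condition is needed. Pfander and Walnut \cite{PfWa16} extended the necessary condition to closed sets $S$, with $\Omega$ replaced by the essential supremum $B(S)$ of the measures of the vertical sections of $S$. They also characterized the supports identified by a lattice whose periodic weights generate a full spark Gabor matrix, and they described a sufficient condition on the sampling rate as ``more elusive''. We know of no earlier matching conditions for irregular sets with overlapping responses.

In this paper we obtain such conditions. For the rectangle and one input signal, the critical bandwidth is
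$$
\liminf_{R\to\infty}\ \inf_{y\in\R}\ \inf_{E\subseteq[0,T],\ |E|>0}\ \frac{\big|E+(\Lambda\cap[y,y+R))\big|}{R\,|E|}.
$$
A uniformly discrete $\Lambda$ is a set of sampling for every smaller $\Omega$, and for no larger $\Omega$. We prove this for any number $N$ of inputs and for every bounded $S$ whose vertical sections are intervals of piecewise continuous length. It follows that the necessary rate $B(S)$ of Pfander and Walnut is the infimum of the achievable rates for every convex $S$ of positive area less than one. As for functions, both outcomes occur at the critical density, and the criterion fails if the sections may consist of two intervals.

The weights that we construct have very different magnitudes, so that a given output value is typically dominated by the response to one impulse. A related use of leading terms appears in the study of finite Gabor matrices \cite{LPW,Mal}. The delays then compete for the output values, and we balance this competition by a potential, in the spirit of matrix scaling and auction algorithms \cite{Sin,Ber}. Since $\Lambda$ is irregular, the potential has to vary in time. The main work is to control that variation.

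Section 2 fixes notation and introduces the density. Its necessity is proved in Section 3 and its sufficiency in Section 4. Section 5 contains the consequences for rectangles and for sampling rates, together with examples.

\section{Preliminaries}

We write $|E|$ for Lebesgue measure, $\sinc x=\sin(\pi x)/(\pi x)$, and $\widehat F(\xi)=\int F(x)e^{-2\pi ix\xi}dx$. The Paley--Wiener space $PW(I)$ consists of the $F\in L^2(\R)$ with $\widehat F=0$ a.e.\ off $I$. Throughout, $\Lambda\subseteq\R$ is uniformly discrete, that is, the distances between its points are bounded away from zero, and
$$D^-(\Lambda)=\liminf_{R\to\infty}\ \inf_{y\in\R}\ \#(\Lambda\cap[y,y+R))/R.$$

A Hilbert--Schmidt operator $H$ on $L^2(\R)$ has an impulse response $h_H$ and a spreading function $\eta_H$, related by
$$Hf(x)=\int h_H(t,x)f(x-t)\,dt,\qquad h_H(t,x)=\int\eta_H(t,\nu)e^{2\pi ix\nu}d\nu .$$
The operator Paley--Wiener space $OPW(S)$ consists of those $H$ with $\eta_H=0$ a.e.\ off $S$. We put
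$$S_t=\{\nu:(t,\nu)\in S\},\qquad b(t)=|S_t|,\qquad B(S)=\esssup b.$$

\begin{defn}
A bounded measurable set $S\subseteq\R^2$ of positive measure is \emph{admissible} if every $S_t$ is an interval, possibly empty, and $b$ has one--sided limits at every point.
\end{defn}

Bounded convex sets of positive area are admissible. The condition on $b$ says that it is a uniform limit of step functions. Translating $S$ in $t$ amounts to translating the outputs, so we always assume $S\subseteq[0,T]\times\R$.

Set $F_t(y)=h_H(t,t+y)$. This identifies $OPW(S)$ with the space of measurable families $F_t\in PW(S_t)$ for which $\|H\|_{HS}^2=\int\|F_t\|_{L^2}^2dt$ is finite. For bounded weights $c_\lam$ we have
\begin{equation}\label{output}
\Big(H\sum_{\lam\in\Lambda}c_\lam\delta_\lam\Big)(x)=\sum_{\lam\in\Lambda}c_\lam F_{x-\lam}(\lam).
\end{equation}

\begin{defn}
$\Lambda$ is an \emph{$N$--channel set of sampling} for $OPW(S)$ if there are $f_i=\sum_{\lam\in\Lambda}c_{i,\lam}\delta_\lam$, $i=1,\dots,N$, with bounded weights, and $\alpha,\alpha'>0$ such that
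\begin{equation}\label{ident}
\alpha\|H\|_{HS}^2\leq\sum_{i=1}^N\|Hf_i\|_{L^2}^2\leq\alpha'\|H\|_{HS}^2,\qquad H\in OPW(S).
\end{equation}
\end{defn}

For $N=1$ this is the notion of \cite{HoPf}. The upper bound in \eqref{ident} always holds. Indeed, the sum \eqref{output} has boundedly many nonzero terms, and the Plancherel--P\'olya inequality gives $\sum_{\lam\in\Lambda}|F(\lam)|^2\leq C(\Lambda,I)\|F\|_{L^2}^2$ for $F\in PW(I)$, $I$ bounded.

\begin{defn}
For a finite set $A\subseteq\R$ and a measurable set $E$, let
$$V_N(A,E)=\int\min\Big\{N,\sum_{\lam\in A}\chi_E(x-\lam)\Big\}\,dx .$$
The \emph{expansion density} of $\Lambda$ relative to $S$ is
$$D_N(\Lambda,S)=\liminf_{R\to\infty}\ \inf_{y\in\R}\ \inf_E\ \frac{V_N\big(\Lambda\cap[y,y+R),E\big)}{R\int_Eb(t)\,dt},$$
where $E$ runs through the measurable subsets of $[0,T]$ with $\int_Eb>0$.
\end{defn}

Note that $V_1(A,E)=|A+E|$. The denominator measures the number of unknowns with delay in $E$, and the numerator the number of equations available for them. Thus $D_N(\Lambda,S)\geq1$ is a form of Hall's condition \cite{Hal}.

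We use two further standard facts. First, let $v$ be a real integrable function on $\T=\R/\Z$ with $\|v-v(\cdot-s)\|_{L^1}\leq K|s|$ for all $s$. Then $v$ agrees a.e.\ with a function of total variation at most $K$. In particular, it is a.e.\ within distance $1$ of a step function with $O(K+1)$ jumps. By the coarea formula, for a.e.\ $\sigma$ the set $\{v>\sigma\}$ is, up to a null set, a union of $k(\sigma)$ arcs, where $\int(k(\sigma)-1)_+d\sigma\leq K$; see \cite[Chapter 3]{AFP}. Second, Hoeffding's inequality \cite{Hoe} states that a sum of $\ell$ independent random variables with values in $[0,n]$ falls below its mean by $a>0$ or more with probability at most $\exp(-2a^2/(\ell n^2))$.

\section{A necessary density condition for operator sampling}

We use Landau's trace argument \cite{Lan} in a version with dual frames; compare \cite{NiOl}. The continuum of delays makes the relevant trace infinite, so we first pass to finitely many delays.

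\begin{thm}\label{necessary}
Let $S$ be admissible and $\Lambda$ uniformly discrete. If $\Lambda$ is an $N$--channel set of sampling for $OPW(S)$, then $D_N(\Lambda,S)\geq1$.
\end{thm}

\begin{proof}
Fix a measurable $E\subseteq[0,T]$ and a finite set $\Gamma\subseteq\R$. Constants $C$ will not depend on $E$ or $\Gamma$. For $s\in\R$ put $E_s=E\cap(s+\Gamma)$ and $X_s=\bigoplus_{t\in E_s}PW(S_t)$. For $F\in X_s$ we set $F_t=0$ if $t\notin E_s$. We claim that for a.e.\ $s$,
\begin{equation}\label{fibre}
\alpha\|F\|^2\leq\sum_{x\in s+\Gamma+\Lambda}\ \sum_{i=1}^N\Big|\sum_{\lam}c_{i,\lam}F_{x-\lam}(\lam)\Big|^2,\qquad F\in X_s.
\end{equation}

Take $\varphi\in L^2(\R)^\Gamma$ and define $F^s\in X_s$ by letting $F^s_{s+\gamma}$ be the orthogonal projection of $\varphi_\gamma$ onto $PW(S_{s+\gamma})$ whenever $s+\gamma\in E$. For $z\in\Gamma+\Lambda$ let $w_z(s)\in\mathbb C^N$ have the entries $\sum_\lam c_{i,\lam}F^s_{s+z-\lam}(\lam)$. The sum $\sum_z|w_z(s)|^2$ is bounded in $s$. If $Q$ is a short interval, the sets $Q+\gamma$ are disjoint. The $F^s$ with $s\in Q$ then combine to an operator in $OPW(S)$ with output vector $\sum_z(\chi_Qw_z)(x-z)$. Given $K\in\mathbb N$, for short $Q$ the sets $Q+z$ with $|z|\leq K$ are disjoint, and no point lies in more than $\#\Gamma$ of all the sets $Q+z$. Hence \eqref{ident} gives
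$$\Big(\alpha\int_Q\|F^s\|^2ds\Big)^{1/2}\leq\Big(\int_Q\sum_{|z|\leq K}|w_z|^2\Big)^{1/2}+\Big(\#\Gamma\int_Q\sum_{|z|>K}|w_z|^2\Big)^{1/2}.$$
Apply Lebesgue's differentiation theorem and let $K\to\infty$. This proves the inequality in \eqref{fibre} for $F=F^s$ and a.e.\ $s$. Letting $\varphi$ run through a countable dense set proves the claim.

Let $k_{t,\lam}$ be the reproducing kernel of $PW(S_t)$ at $\lam$. Then $\|k_{t,\lam}\|^2=b(t)$ and, as $S_t$ is an interval, $|k_{t,\lam}(y)|\leq C/(1+|y-\lam|)$. Let $e_{i,x}\in X_s$ have the component $\overline{c_{i,\lam}}\,k_{t,\lam}$ at $t$ if $\lam=x-t\in\Lambda$, and zero otherwise. By \eqref{fibre} and the Plancherel--P\'olya inequality, these vectors form a frame for $X_s$. Its canonical dual frame $\{\tilde e_{i,x}\}$ has upper bound $1/\alpha$.

Let $I=[y,y+R)$ with $R\geq2$, and let $A=\Lambda\cap[y-T,y+R)$. Expanding the reproducing kernels in the frame and integrating over $I$, we obtain
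\begin{equation}\label{trace}
R\sum_{t\in E_s}b(t)=\sum_{i,x}\langle\chi_Ie_{i,x},\tilde e_{i,x}\rangle,\qquad
\sum_{i,x}\|\chi_I\tilde e_{i,x}\|^2\leq CR\,\#E_s .
\end{equation}
At most $CR\,\#E_s$ frame vectors with $x\in I$ are nonzero, and so $\sum_{i,\,x\in I}\|\tilde e_{i,x}\|^2\leq CR\,\#E_s$. The decay of the kernels gives
$$\sum_{i,\,x\in I}\|\chi_{\R\setminus I}\,e_{i,x}\|^2+\sum_{i,\,x\notin I}\|\chi_Ie_{i,x}\|^2\leq C\,\#E_s\log R .$$
By the Cauchy--Schwarz inequality, \eqref{trace} therefore implies
$$R\sum_{t\in E_s}b(t)\leq\sum_{x\in I}\sum_{i=1}^N\langle e_{i,x},\tilde e_{i,x}\rangle+C\,\#E_s\sqrt{R\log R}.$$
The numbers $\langle e_{i,x},\tilde e_{i,x}\rangle$ are the squared norms of the vectors of the associated Parseval frame. For fixed $x\in I$ their sum is thus at most the dimension of the span of $e_{1,x},\dots,e_{N,x}$. This dimension is at most $\min\{N,\sum_{\lam\in A}\chi_E(x-\lam)\}$, and it is zero unless $x\in s+\Gamma+A$. Integration over $s\in\R$ yields
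$$R\int_Eb\leq\frac{\#(\Gamma+A)}{\#\Gamma}\,V_N(A,E)+C|E|\sqrt{R\log R}.$$
The group generated by $A$ is isomorphic to some $\Z^d$. Taking for $\Gamma$ large cubes in this group, we conclude that
\begin{equation}\label{landau}
R\int_Eb\leq V_N(A,E)+C|E|\sqrt{R\log R}.
\end{equation}

The choice $E=[0,T]$ shows that $\Lambda$ meets all intervals of some fixed length. For large $R$, the set $A$ therefore contains at least $R/C$ points at mutual distances greater than $T$, whence $R|E|\leq CV_N(A,E)$. Now \eqref{landau} gives $R\int_Eb\leq(1+o(1))V_N(A,E)$ as $R\to\infty$, uniformly in $y$ and $E$.
\end{proof}

\section{A sufficient density condition for operator sampling}

\subsection{Irregular sampling in weighted Paley--Wiener spaces}

For bounded $u:\Z\to\R$, define the discrete half--Laplacian
$$\A u(m)=\frac1{\pi^2}\sum_{k\neq0}\frac{u(m)-u(m+k)}{k^2}.$$
It is symmetric and positive semidefinite on $\ell^2(\Z)$. The next lemma says that a weight $e^{-u}$ changes the local Nyquist rate from $\beta$ to $\beta-\A u$. This principle belongs to the theory of weighted Paley--Wiener spaces of Lyubarskii and Seip \cite{LySe}. We need a bound on the constant, which we obtain from Jensen's formula. The passage from the supremum norm to the $L^2$ norm is a known device; see \cite{OlUl}.

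\begin{lem}\label{weighted}
Fix $\Lambda$ and $\eps,C_0>0$. Let $Y$ be sufficiently large and $\ell=\lceil\log^2Y\rceil$. Suppose that $|u|\leq C_0Y$ and $|\A u|\leq C_0$ on $\Z$, and write $u(y)=u(\lfloor y\rfloor)$. Then, with $C=C(\Lambda,\eps,C_0)$, the following hold.
\begin{enumerate}
\item $|u(m)-u(m')|\leq C|m-m'|\log Y$ for $m,m'\in\Z$.
\item Let $I$ be an interval of length $\beta\leq C_0$, and let $\Sigma\subseteq\Lambda$ satisfy
\begin{equation}\label{count}
\#\big(\Sigma\cap[k\ell,(k+1)\ell)\big)\geq\sum_{k\ell\leq m<(k+1)\ell}\big(\beta+2\eps-\A u(m)\big),\qquad k\in\Z .
\end{equation}
Then for all $F\in PW(I)$,
$$\int|F|^2e^{-2u}+\sum_{\lam\in\Lambda}|F(\lam)|^2e^{-2u(\lam)}\leq e^{C\log^5Y}\sum_{\lam\in\Sigma}|F(\lam)|^2e^{-2u(\lam)} .$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi=\sinc^2$ and $\varphi=\psi*\psi$, so that $\widehat\psi(\xi)=(1-|\xi|)_+$. The integer translates of either function sum to one. Set
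$$U(x)=\sum_mu(m)\varphi(x-m),\qquad w(x)=\sum_m\A u(m)\psi(x-m).$$
Then $|U|\leq C_0Y$ and $|w|\leq C_0$. Since $\varphi(k)=1/(\pi k)^2$ for integers $k\neq0$, we have $U(m)=u(m)-\A u(m)$.

Extend $U$ to both half planes by the Poisson integral. The symbol of $\A$ equals $2|\xi|(1-|\xi|)$ on $[-1,1]$. Comparing Fourier transforms, we see that in the upper half plane $\partial_yU$ is the Poisson integral of $-\pi w$. (This is first checked for finitely supported $u$ and extends by dominated convergence.) The distributional Laplacian of $U$ is thus the measure $-2\pi w(x)\,dx$ on $\R$. For $x_0\in\R$ and $r>0$, Green's formula gives
\begin{equation}\label{green}
\int_0^1U(x_0+re^{2\pi is})\,ds-U(x_0)=-\int Kw,\qquad K(x)=\log_+\frac r{|x-x_0|}.
\end{equation}

For $y>0$ we have $|\partial_yU|\leq C$, and the interior gradient estimate for harmonic functions gives $|\partial_xU|\leq CY/y$ and $|\partial_x\partial_yU|\leq C/y$. Integrating from height $Y$ down to height $1$, we find $|\partial_xU(x+i)|\leq C\log Y$. Joining $m$ to $z$ by way of the line at height $1$, and using symmetry, we obtain
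\begin{equation}\label{lip}
|U(z)-u(m)|\leq C(1+|z-m|)\log Y,\qquad z\in\mathbb C,\ m\in\Z .
\end{equation}
This implies (1).

For (2), put $r=\ell^2$. We first show that every $G\in PW([-\frac{\beta+\eps}2,\frac{\beta+\eps}2])$ satisfies
\begin{equation}\label{supnorm}
\sup_\R|G|e^{-U}\leq e^{Cr\log Y}\sup_\Sigma|G|e^{-U}.
\end{equation}
We may assume that the left side is $1$ and is attained at $x_0$. By the Poisson inequality for functions of exponential type, $\log|G(z)|\leq\pi(\beta+\eps)|\operatorname{Im}z|+U(z)$. Let $\eta=\sup_\Sigma|G|e^{-U}$, and let $P$ be the Lagrange polynomial interpolating $G$ on $\Sigma\cap(x_0-r,x_0+r)$. There are at most $Cr$ nodes and they are uniformly separated. Together with \eqref{lip}, this gives
$$|P(z)|\leq\eta\,e^{Cr\log Y}e^{U(z)},\qquad|z-x_0|\leq r.$$
Suppose that $\eta\,e^{Cr\log Y}\leq\frac12$. Then Jensen's formula for $G-P$ and \eqref{green} yield
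\begin{equation}\label{jensen}
\sum_{\lam\in\Sigma}K(\lam)\leq2r(\beta+\eps)-\int Kw+\log3 .
\end{equation}
The function $K_1=\min\{K,\log r\}$ has total variation $2\log r$, while $\int K=2r$ and $\int(K-K_1)=2$. Moreover,
$$\sum_m|K_1*\psi(m)-K_1(m)|\leq C\int\psi(s)\min\{(1+|s|)\log r,\,r\}\,ds\leq C\log^2r .$$
Comparing $K_1$ with a constant on each interval $[k\ell,(k+1)\ell)$, we obtain from \eqref{count}
\begin{align*}
\sum_{\lam\in\Sigma}K(\lam)&\geq\sum_mK_1(m)\big(\beta+2\eps-\A u(m)\big)-C\ell\log r\\
&\geq2r(\beta+2\eps)-\int Kw-C\ell\log r .
\end{align*}
As $r=\ell^2$, this contradicts \eqref{jensen} for large $Y$. Hence \eqref{supnorm} holds.

After a modulation, $I$ is centered at the origin. Apply \eqref{supnorm} to $G(x)=F(x)\sinc(\eps(x-y))$ and use \eqref{lip}. This gives
$$|F(y)|^2e^{-2u(y)}\leq e^{C\log^5Y}\sum_{\lam\in\Sigma}|F(\lam)|^2e^{-2u(\lam)}\sinc^2(\eps(\lam-y)).$$
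Integration over $y\in\R$ and summation over $y\in\Lambda$ complete the proof.
\end{proof}

\subsection{Irregular sampling of operators with overlapping responses}

The following converse of Theorem~\ref{necessary} is our main result.

\begin{thm}\label{sufficient}
Let $S$ be admissible and $\Lambda$ uniformly discrete. If $D_N(\Lambda,S)>1$, then $\Lambda$ is an $N$--channel set of sampling for $OPW(S)$. The weights can be chosen positive and bounded away from zero.
\end{thm}

The proof occupies the rest of this section. By hypothesis, there are $\kappa>1$ and $R>T$ such that $V_N(\Lambda\cap[y,y+R-T),E)\geq\kappa R\int_Eb$ for all $y$ and $E\subseteq[0,T]$. Dividing times by $R$ and multiplying frequencies by $R$, we may assume that $R=1>T$. The blocks
$$A_m=\Lambda\cap[m,m+1-T),\qquad m\in\Z,$$
are nonempty and satisfy $A_m+[0,T]\subseteq[m,m+1)$. Let $n=\max_m\#A_m$.

Regard $b$ as a function on $\T$ that vanishes off $[0,T]$. For $E\subseteq\T$, define $V^\T(A_m,E)$ as $V_N(A_m,E)$ was defined, but with subtraction and integration on $\T$. It is at least $\kappa\int_Eb$ and at least $|E|$, hence at least $\int_E(b+1-1/\kappa)$. Put $10\eps=1-1/\kappa$ and choose a step function $p$ on $\T$ with $b+4\eps\leq p\leq b+5\eps$ a.e. Then
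\begin{equation}\label{hall}
V^\T(A_m,E)\geq\int_E(p+5\eps),\qquad m\in\Z,\quad E\subseteq\T .
\end{equation}

Let $M$ be a large integer and $Y=M^5$. From now on, constants $C,c>0$ depend only on the data just fixed and not on $M$, and $o(1)$ refers to $M\to\infty$.

Let $\gamma_\lam$, $\lam\in\bigcup_mA_m$, be independent and uniformly distributed on $[0,M]$. Given a bounded Borel function $v:\T\to\R$, the \emph{score} of $\lam\in A_m$ at $x$ is $v(x-\lam)+\gamma_\lam$. We say that $\lam$ \emph{wins} at $x$ if fewer than $N$ points of $A_m$ have a larger score. Define
$$L_mv(t)=\sum_{\lam\in A_m}\mathbb P(\lam\text{ wins at }t+\lam).$$
This is the expected number of samples that the block $A_m$ awards to the delay $t$. In view of Lemma~\ref{weighted}, we look for functions $u_m$ on $\T$ such that $L_mu_m+(\A u)_m$ exceeds $b$. Here and below, $\A$ acts on the index $m$.

\begin{lem}\label{existence}
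For $M\geq n$ there are Borel functions $u_m:\T\to\R$, $m\in\Z$, with
\begin{equation}\label{equation}
Y^{-1}u_m+(\A u)_m+L_mu_m=p
\end{equation}
and
\begin{equation}\label{bounds}
|u_m|\leq CY,\qquad|(\A u)_m|\leq C,\qquad\|u_m-u_m(\cdot-s)\|_{L^1}\leq CY|s| .
\end{equation}
\end{lem}

\begin{proof}
We have $0\leq L_mv\leq n$ and $\int_\T L_mv=\min\{N,\#A_m\}$. Raising the other scores does not increase the probability that $\lam$ wins, and raising its own score by $a$ increases that probability by at most $a/M$. Hence $\Psi_mv=v-L_mv$ preserves order for $M\geq n$. It also commutes with translations and with the addition of constants, and $\int(\Psi_mv-\Psi_mv')=\int(v-v')$.

As in \cite{CrTa}, it follows that $\Psi_m$ is nonexpansive in the supremum norm and in $L^1$. The first assertion is immediate. For the second, integrate the inequality $(\Psi_mv-\Psi_mv')_+\leq\Psi_m(\max\{v,v'\})-\Psi_mv'$ and then exchange $v$ and $v'$.

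Since $\sum_{k\neq0}(\pi k)^{-2}=\frac13$, equation \eqref{equation} reads
$$\Big(\frac43+\frac1Y\Big)u_m=\sum_{k\neq0}\frac{u_{m+k}}{\pi^2k^2}+\Psi_mu_m+p .$$
The contraction principle gives a bounded Borel solution on $\Z\times\T$, and $|u_m|\leq Y(n+\sup|p|)$. The bound on $\A u$ follows from \eqref{equation}. Subtracting the translated equation gives
$$\sup_m\|u_m-u_m(\cdot-s)\|_{L^1}\leq Y\|p-p(\cdot-s)\|_{L^1}\leq CY|s| .\qedhere$$
\end{proof}

It remains to show that the first term in \eqref{equation} costs little. This is where \eqref{hall} enters. That condition concerns measures of sets, and the difficulty is to exclude that $u_m$ is large on a set of very small measure.

\begin{prop}\label{key}
If $M$ is sufficiently large, then $u_m\leq\eps Y$ a.e.\ for every $m\in\Z$.
\end{prop}

\begin{proof}
Put $W=M^3$ and $\Delta=M^4$, and fix $\theta\in(0,1)$ with $(1-e^{-3\theta})(\|p\|_\infty+5\eps)\leq\eps/2$. For $j\geq0$ and bounded $v$, let
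$$h_j[v]=\sup_I\ \frac M\theta\log\Big(2^j\int_Ie^{\theta v/M}\Big),$$
where $I$ runs through the arcs of length $2^{-j}$. This functional is $1$--Lipschitz in the supremum norm, and
\begin{equation}\label{hj}
h_j[v]\leq h_{j+1}[v]\leq h_j[v]+CM,\qquad\lim_{j\to\infty}h_j[v]=\esssup v .
\end{equation}

\smallskip\noindent\emph{Step 1. Functionals adapted to $\Lambda$.}
Partition $\Z$ into \emph{windows} of $W$ consecutive integers. A \emph{link} of a window $\W$ is an ordered pair $(\lam,\mu)$ of distinct points in one block $A_m$ with $m\in\W$. Its value is $\lam-\mu\in\T$. There are at most $n^2W$ links. List their values increasingly in $(0,1)$, with multiplicity, and let $Z$ consist of $0$ and every $(n^2M^2)$th value. Then $\#Z\leq M+1$, and each component of $\T\setminus Z$ contains the values of at most $n^2W/M$ links. The \emph{gap} of a link is the length of the component containing its value, or zero if the value lies in $Z$.

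With $\|\cdot\|$ denoting the distance to $0$ in $\T$, set
$$|t|_j=\inf_{\nu\in\Z^Z}\Big(\sum_{z\in Z}|\nu_z|+2^j\Big\|t-\sum_{z\in Z}\nu_zz\Big\|\Big),\qquad\rho_j(t)=2^je^{-\theta|t|_j}.$$
The function $|\cdot|_j$ is continuous, even and subadditive. If a link $(\lam,\mu)$ has gap at most $2^{-j}$, then $|\lam-\mu|_j\leq2$. Define
$$g_j^\W[v]=\max_{s\in\T}\ \frac M\theta\log\int_\T e^{\theta v(t)/M}\rho_j(t-s)\,dt .$$
Then
\begin{equation}\label{compare}
h_j[v]-M\leq g_j^\W[v]\leq h_j[v]+CM^2 .
\end{equation}
The lower bound follows from $|t|_j\leq2^j\|t\|$. For the upper bound, estimate the supremum over $\nu$ in $e^{-\theta|t|_j}$ by the sum over $\nu$. Then use $\sum_\nu e^{-\theta\sum|\nu_z|}\leq e^{CM}$ and
$$2^j\int_\T e^{\theta v(t)/M}e^{-\theta2^j\|t-s'\|}dt\leq Ce^{\theta h_j[v]/M},\qquad s'\in\T.$$
In particular, $\int\rho_j\leq e^{CM}$.

We write $g_j(m)=g_j^\W[u_m]$, where $\W$ is the window containing $m$. Let $\tau(m)\geq1$ be the distance from $m$ to $\Z\setminus\W$.

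\smallskip\noindent\emph{Step 2. An inequality for $\A g_j$.}
Let $E_{j,m}=\{u_m>h_j[u_m]-\Delta\}$. Call $(j,m)$ \emph{bad} if some link $(\lam,\mu)$ in $A_m$ has gap greater than $2^{-j}$ and satisfies $|E_{j,m}\cap(E_{j,m}+\lam-\mu)|>0$. We claim that
\begin{equation}\label{sub}
\A g_j(m)\leq-3\eps+C\chi_{\rm bad}(j,m)+\frac{CM^2}{\tau(m)}\qquad\text{whenever }g_j(m)\geq0 .
\end{equation}

Let $s$ attain the maximum defining $g_j(m)$. Then
$$\omega(t)=e^{\theta(u_m(t)-g_j(m))/M}\rho_j(t-s)$$
is a probability density. Let $\omega'$ equal $\omega$ on $\{u_m>h_j[u_m]-\Delta+M\}$ and zero elsewhere. By \eqref{compare},
$$\int(\omega-\omega')\leq e^{-\theta(\Delta-2M)/M+CM}=o(1).$$
If $g_j(m)\geq0$, it follows that $\int\omega u_m\geq-\Delta-CM^2-o(Y)=-o(Y)$.

Jensen's inequality gives $g_j^\W[u_{m'}]\geq g_j(m)+\int\omega(u_{m'}-u_m)$ for all $m'\in\Z$. The left side equals $g_j(m')$ if $m'\in\W$, and by \eqref{compare} it is at most $g_j(m')+CM^2$ otherwise. Therefore, by \eqref{equation},
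$$\A g_j(m)\leq\int\omega\,(\A u)_m+\frac{CM^2}{\tau(m)}\leq\int\omega\,(p-L_mu_m)+o(1)+\frac{CM^2}{\tau(m)} .$$
The last integral is bounded. So it suffices to show that it is at most $-4\eps$ when $(j,m)$ is not bad.

Fix $x$, and form the scores with $v=u_m$. Almost surely there are exactly $\min\{N,\#A_m\}$ winners. Choose a set $A^*\subseteq A_m$ of the same size on which $\omega'(x-\lam)$ takes its largest values. Pair the points $\lam\in A^*$ that do not win with the winners $\mu\notin A^*$. For each pair, $u_m(x-\mu)\geq u_m(x-\lam)-M$. If $\omega'(x-\lam)>0$, both $x-\lam$ and $x-\mu$ thus lie in $E_{j,m}$. Outside a null set of $x$, this forces the gap of $(\lam,\mu)$ to be at most $2^{-j}$, and so $\omega(x-\mu)\geq e^{-3\theta}\omega'(x-\lam)$. Hence
\begin{align*}
\sum_{\mu\text{ wins at }x}\omega(x-\mu)&\geq e^{-3\theta}\sum_{\lam\in A^*}\omega'(x-\lam)\\
&=e^{-3\theta}\int_0^\infty\min\big\{N,\#\{\lam\in A_m:\omega'(x-\lam)>\sigma\}\big\}\,d\sigma .
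\end{align*}
Take expectations, integrate over $x$, and apply \eqref{hall} to the sets $\{\omega'>\sigma\}$. We obtain
$$\int\omega\,L_mu_m\geq e^{-3\theta}\int\omega'(p+5\eps)\geq\int\omega p+4\eps,$$
which proves \eqref{sub}.

\smallskip\noindent\emph{Step 3. An energy estimate.}
Fix $m_0\in\Z$. Choose $C_1$ with $|g_j(m)|\leq C_1Y$ for all $j,m$, and put
$$q(m)=C_1Y\min\Big\{1,\Big(\frac{m-m_0}{C_2Y}\Big)^2\Big\}.$$
We have $q(m+k)+q(m-k)-2q(m)\leq2C_1Y\min\{1,(k/(C_2Y))^2\}$. So we can fix the constant $C_2$ such that $-\A q\leq\eps$. Let $\Phi_{-1}=0$ and
$$\Phi_j=\max\{\Phi_{j-1},\,g_j-q\},\qquad d_j=\Phi_j-\Phi_{j-1},\qquad j\geq0 .$$
These sequences take values in $[0,C_1Y]$ and vanish for $|m-m_0|\geq C_2Y$.

If $d_j(m)>0$, then $g_j(m)\geq0$, and the inequality $\Phi_j\geq g_j-q$ is an equality at $m$. In this case \eqref{sub} gives
$$\A\Phi_j(m)\leq\A(g_j-q)(m)\leq-2\eps+C\chi_{\rm bad}(j,m)+CM^2/\tau(m).$$
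Multiply by $d_j(m)$ and sum over $m$ and $0\leq j\leq J$. The sum on the left is nonnegative, because the positivity of $\A$ implies
$$2\langle d_j,\A\Phi_j\rangle\geq\langle\Phi_j,\A\Phi_j\rangle-\langle\Phi_{j-1},\A\Phi_{j-1}\rangle .$$
Only $O(Y/W)$ windows contribute, and $\sum_{m\in\W}1/\tau(m)\leq C\log M$ for each of them. Thus
\begin{equation}\label{energy}
2\eps\sum_m\Phi_J(m)\leq C\sum_{(j,m)\text{ bad}}d_j(m)+CY^2\,\frac{\log M}M .
\end{equation}

\smallskip\noindent\emph{Step 4. The contribution of bad pairs.}
We show that for every window $\W$,
\begin{equation}\label{badsum}
\sum_{(j,m)\text{ bad},\ m\in\W}d_j(m)\leq CWYM^{-1/2}.
\end{equation}
Let $v$ be any one of the $u_m$, $m\in\W$. By Lemma~\ref{weighted}(1) and \eqref{compare}, all $m\in\W$ satisfy
\begin{equation}\label{close}
\|u_m-v\|_\infty\leq CW\log Y\leq\Delta/2,\qquad|g_j(m)-h_j[v]|\leq\Delta .
\end{equation}
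No pair $(0,m)$ is bad. Divide the remaining indices into the sets
$$\mathcal J_i=\{j\geq1:\ i\Delta\leq h_j[v]<(i+1)\Delta\},\qquad i\in\Z.$$
These are intervals of integers. We consider only the nonempty ones, of which there are $O(Y/\Delta)$. If $j'=\min\mathcal J_i$, then \eqref{hj} and \eqref{close} give
\begin{equation}\label{increment}
\sum_{j\in\mathcal J_i}d_j(m)\leq\sup_{j\in\mathcal J_i}\big(g_j(m)-g_{j'-1}(m)\big)_+\leq4\Delta,\qquad m\in\W .
\end{equation}

By \eqref{bounds} and the coarea formula, we can choose $\sigma_i\in((i-3)\Delta,(i-2)\Delta)$ such that $E_i=\{v>\sigma_i\}$ is, up to a null set, a union of $k_i$ arcs, with $\sum_ik_i\leq CY/\Delta$. Let $r_i$ be the greatest length of these arcs. By \eqref{close}, $E_{j,m}\subseteq E_i$ for $j\in\mathcal J_i$ and $m\in\W$.

We count the pairs $(i,m)$, $m\in\W$, such that $(j,m)$ is bad for some $j\in\mathcal J_i$. A link responsible for this has a gap $a>2^{-j}$. Its value lies in the difference set of two arcs of $E_i$, hence in one of $k_i^2$ arcs of length at most $2r_i$.

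Suppose first that $a>2r_i$. An arc of length at most $2r_i$ meets at most two components of $\T\setminus Z$ that are longer than $2r_i$. For fixed $i$, this case therefore occurs for at most
$$\min\{W,\ 2k_i^2n^2W/M\}\leq CWk_iM^{-1/2}$$
values of $m$. Summing over $i$ gives at most $CWM^{-1/2}Y/\Delta$ pairs.

Suppose next that $a\leq2r_i$, and let $j_a$ be the least integer with $2^{-j_a}\leq a/2$. Up to a null set, $E_i$ contains an arc of length $2^{-j_a}$, so $h_{j_a}[v]\geq(i-3)\Delta$. Also $j_a\leq j+1$, so $h_{j_a}[v]<(i+2)\Delta$ by \eqref{hj}. Since $j_a$ depends only on the link, each link occurs in this case for at most five values of $i$. This gives at most $5n^2W$ pairs.

Now \eqref{badsum} follows from \eqref{increment} and $\Delta=Y/M$.

\smallskip\noindent\emph{Step 5. Conclusion.}
By \eqref{energy} and \eqref{badsum}, $\sum_m\Phi_J(m)\leq CY^2M^{-1/2}$ for every $J$. Letting $J\to\infty$ and using \eqref{hj} and \eqref{compare}, we get
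$$\sum_m\big(\esssup u_m-M-q(m)\big)_+\leq CY^2M^{-1/2}.$$
Suppose that $\esssup u_{m_0}>\eps Y$. By Lemma~\ref{weighted}(1), every term with $|m-m_0|\leq cY/\log Y$ is then at least $\eps Y/2$. The sum is thus at least $cY^2/\log M$, which is impossible for large $M$. None of the constants depends on $m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sufficient}]
By \eqref{equation} and Proposition~\ref{key},
\begin{equation}\label{super}
L_mu_m\geq b+3\eps-(\A u)_m\quad\text{a.e.},\qquad m\in\Z .
\end{equation}
We first find one choice of the $\gamma_\lam$ that serves almost all delays. By \eqref{bounds}, there are step functions $\tilde u_m$ with at most $CY$ jumps and $|\tilde u_m-u_m|\leq1$ a.e. Call $\mu\in A_m\setminus\{\lam\}$ a \emph{rival} of $\lam\in A_m$ at $x$ if
$$\tilde u_m(x-\mu)+\gamma_\mu>\tilde u_m(x-\lam)+\gamma_\lam-\sqrt M .$$
Let $\Sigma_t$ be the set of $\lam\in\bigcup_mA_m$ with fewer than $N$ rivals at $t+\lam$, and let $X_m(t)=\#(\Sigma_t\cap A_m)$. For a.e.\ $t$, a point $\lam$ belongs to $\Sigma_t$ if it still wins at $t+\lam$, with $v=u_m$, after its score has been lowered by $\sqrt M+2$. Hence
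$$\mathbb EX_m(t)\geq L_mu_m(t)-n(\sqrt M+2)/M\geq L_mu_m(t)-\eps/2 .$$

Let $\ell=\lceil\log^2Y\rceil$ and fix $k\in\Z$. Up to finitely many points, $\T$ is the union of at most $C\ell Y$ arcs on which all the functions $t\mapsto\tilde u_m(t+\lam-\mu)$, with $\lam,\mu\in A_m$ and $k\ell\leq m<(k+1)\ell$, are constant. On each arc, the corresponding $X_m(t)$ are independent random variables that do not depend on $t$. By Hoeffding's inequality, the probability that their sum falls $\eps\ell/2$ below its mean on some arc is at most $C\ell Ye^{-c\ell}$. This is less than one for large $M$, so we can fix values of the $\gamma_\lam$ for which it does not happen. Different $k$ involve disjoint sets of variables, and we make such a choice for each $k$. By \eqref{super}, for a.e.\ $t$ the set $\Sigma_t$ then satisfies \eqref{count} with $\beta=b(t)$ and $u(m)=u_m(t)$.

Define
$$f_i=\sum_{m\in\Z}\ \sum_{\lam\in A_m}(1+\lam-m)^{i-1}e^{\gamma_\lam}\delta_\lam,\qquad i=1,\dots,N .$$
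The weights are bounded. Let $H\in OPW(S)$, put $G_t(y)=e^{-u_{\lfloor y\rfloor}(t)}F_t(y)$, and set
$$\mathcal E=\int_0^T\Big(\|G_t\|_{L^2}^2+\sum_{\lam\in\Lambda}|G_t(\lam)|^2\Big)dt .$$
This is finite by the Plancherel--P\'olya inequality, and $\mathcal E\geq e^{-CY}\|H\|_{HS}^2$. Lemma~\ref{weighted}(2) gives
\begin{equation}\label{almost}
\mathcal E\leq e^{C\log^5M}\int_0^T\sum_{\lam\in\Sigma_t}|G_t(\lam)|^2dt .
\end{equation}

Let $t\in[0,T]$, $\lam\in\Sigma_t\cap A_m$ and $x=t+\lam$. Then $x\in[m,m+1)$, and only the block $A_m$ contributes to the outputs at $x$. Let $P(y)=\prod_\mu(y-\mu)/(\lam-\mu)$, where the product runs over the rivals of $\lam$ at $x$. Its degree is less than $N$, so $P(y)=\sum_{i=1}^Na_i(1+y-m)^{i-1}$. Since $\Lambda$ is uniformly discrete, $|a_i|\leq C$. By \eqref{output},
$$\sum_{i=1}^Na_iHf_i(x)=\sum_{\mu\in A_m}P(\mu)\,e^{u_m(x-\mu)+\gamma_\mu}\,G_{x-\mu}(\mu).$$
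Here $P(\lam)=1$ and the rivals drop out. For a.e.\ $t$, every remaining exponent is smaller than that of $\lam$ by at least $\sqrt M-2$. Consequently,
$$|G_t(\lam)|^2\leq e^{CY}\sum_{i=1}^N|Hf_i(x)|^2+Ce^{-2\sqrt M}\sum_{\mu\in A_m}|G_{x-\mu}(\mu)|^2 .$$
Sum over $\lam\in\Sigma_t$ and integrate over $t$. Each $x$ occurs at most $n$ times, so \eqref{almost} yields
$$\mathcal E\leq e^{CY}\sum_{i=1}^N\|Hf_i\|_{L^2}^2+Ce^{C\log^5M-2\sqrt M}\,\mathcal E .$$
For large $M$ the last term is at most $\mathcal E/2$, and \eqref{ident} follows.

Finally, the norm of the map $H\mapsto H\sum c_\lam\delta_\lam$ is at most $C\sup|c_\lam|$. So \eqref{ident} persists if all the unused points of $\Lambda$ are given the same sufficiently small positive weight.
\end{proof}

\section{Critical bandwidths and sampling rates}

For rectangles, put $\Omega_N(\Lambda,T)=D_N(\Lambda,[0,T]{\times}[-\frac12,\frac12])$. For $N=1$ this is the quantity displayed in the introduction. Theorems~\ref{necessary} and \ref{sufficient} take the following form.

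\begin{cor}\label{rectangle}
Let $T,\Omega>0$. A uniformly discrete set $\Lambda$ is an $N$--channel set of sampling for $OPW([0,T]{\times}[-\frac\Omega2,\frac\Omega2])$ if $\Omega<\Omega_N(\Lambda,T)$, and it is not if $\Omega>\Omega_N(\Lambda,T)$.
\end{cor}

\begin{rem}
If $A$ lies in an interval of length $R$, then $V_N(A,E)\leq\#A\,|E|$ and $V_N(A,[0,T])\leq N(R+T)$. Hence $\Omega_N(\Lambda,T)\leq\min\{D^-(\Lambda),N/T\}$. If the increasing enumeration of $\Lambda$ satisfies $\lam_{k+N}-\lam_k\geq T$ for all $k$, then $V_N(A,E)=\#A\,|E|$ and $\Omega_N(\Lambda,T)=D^-(\Lambda)$. For $N=1$, we recover both parts of \cite[Theorem 4.6]{HoPf}.
\end{rem}

\begin{exa}
Let $\Lambda=a\Z$ and $q=\lceil T/a\rceil$. For $E\subseteq[0,T]$, the $a$--periodic function $\sum_k\chi_E(x-ka)$ is at most $q$ a.e.\ and has integral $|E|$ over a period. For $E_*=\bigcup_{k=0}^{q-1}[ka,ka+\eta]$ with small $\eta>0$, it takes only the values $0$ and $q$. Therefore
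$$\Omega_N(a\Z,T)=\frac1a\min\Big\{1,\frac N{\lceil T/a\rceil}\Big\}.$$
The multi--channel scheme of \cite[Theorem 5.1]{HoPf} operates exactly at this threshold.
\end{exa}

\begin{exa}
Let $q\geq2$ be an integer, and let $\Lambda$ consist of pairs $x_k$, $x_k+a_k$ with $T/q\leq a_k<T$ and $x_{k+1}\geq x_k+a_k+T$. A subset with gaps at least $T$ contains at most one point of each pair. So the sufficient condition of \cite{HoPf}, even when applied to subsets, does not go beyond the bandwidth $D^-(\{x_k\})$.

Almost every coset of $a_k\Z$ meets $E\subseteq[0,T]$ in at most $q$ points, and adding $\{0,a_k\}$ enlarges each nonempty intersection. Thus $|E+\{0,a_k\}|\geq(1+1/q)|E|$, and
$$\Omega_1(\Lambda,T)\geq(1+1/q)\,D^-(\{x_k\}).$$
If all $a_k$ equal $a$ and $q=\lceil T/a\rceil$, the set $E_*$ above gives equality. In particular,
$$\Omega_1\big(2\Z\cup(2\Z+a),\,1\big)=\frac12\Big(1+\frac1{\lceil1/a\rceil}\Big),\qquad0<a<1 .$$
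This is the exact threshold for the sets of \cite[Example 4.9]{HoPf}, where $\Omega=1$ was excluded. All of them have Beurling density one.
\end{exa}

Next we let $\Lambda$ vary and ask for the smallest sampling rate. For $N=1$ and closed $S$, the lower bound below is due to Pfander and Walnut \cite{PfWa16}.

\begin{cor}
Let $S$ be bounded and convex with $0<|S|<N$. The infimum of $D^-(\Lambda)$ over all uniformly discrete $N$--channel sets of sampling for $OPW(S)$ equals $B(S)$.
\end{cor}

\begin{proof}
Write $B=B(S)$. Theorem~\ref{necessary} and the bound $V_N(A,E)\leq\#A\,|E|$, applied to $E=\{b>B-\eta\}$ with $\eta\to0$, give $D^-(\Lambda)\geq B$.

Conversely, let $1<\kappa<N/|S|$ and $K\in\mathbb N$. By convexity, the sets $J_k=\{b>kB/K\}$, $0\leq k<K$, are intervals, and
$$b\leq\frac BK\sum_k\chi_{J_k}\leq b+\frac BK\quad\text{a.e.\ on }[0,T].$$
For large $K$, we therefore have $\sum_k|J_k|<P$, where $P=NK/(\kappa B)$. Choose points $y_k$, distinct modulo $P$, such that the intervals $y_k+J_k$ are disjoint modulo $P$. Let $\Lambda$ be a union of $N$ disjoint translates of $\{y_0,\dots,y_{K-1}\}+P\Z$. Its density is $\kappa B$.

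If $\lam\in\Lambda$ arises from $y_k$, put $J(\lam)=J_k$. No point is covered more than $N$ times by the intervals $\lam+J(\lam)$. Hence, for $A=\Lambda\cap[y,y+R)$ and $R>P$,
$$V_N(A,E)\geq\sum_{\lam\in A}|E\cap J(\lam)|\geq N\Big(\frac RP-1\Big)\sum_k|E\cap J_k|\geq\kappa(R-P)\int_Eb .$$
So $D_N(\Lambda,S)\geq\kappa>1$, and Theorem~\ref{sufficient} applies. Now let $\kappa\to1$.
\end{proof}

Two last examples mark the limits of the density criterion.

\begin{exa}
Let $S=[0,1]{\times}[-\frac12,\frac12]$. Then $D_1(\Z,S)=D_1(\Z\setminus\{0\},S)=1$. The set $\Z$ is a set of sampling, by \eqref{output} and the classical sampling theorem. The set $\Z\setminus\{0\}$ is not, since the operator with $F_t=\sinc$ for $t\in[0,1]$ annihilates every impulse train on it. Thus the density does not decide the critical case.
\end{exa}

\begin{exa}
Let $S=[0,1]\times([0,\eta]\cup[1,1+\eta])$ with small $\eta>0$. Then $D_1(\Z,S)=1/(2\eta)$ is as large as we please. But for $0\neq F\in PW([0,\eta])$, the operator with $F_t(y)=(1-e^{2\pi iy})F(y)$ for $t\in[0,1]$ annihilates every impulse train on $\Z$. The hypothesis in Theorem~\ref{sufficient} that the sections are intervals therefore cannot be dropped.
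\end{exa}

\end{document}
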